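\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calV}{\mathcal V}
\newcommand{\calY}{\mathcal Y}
\newcommand{\p}{\mathfrak p}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\FFbar}{\overline{\FF}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{A short proof of the uniform Hilbert irreducibility theorem}
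\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zywina's uniform version of Hilbert's irreducibility theorem. The residue classes that enter the larger sieve are counted directly with Weil's bound for curves. The argument also removes from Zywina's estimate both the logarithm and the dependence on the bad primes of the cover.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of Zywina \cite{Z}, a quantitative form of Hilbert's irreducibility theorem whose constant is explicit in terms of the Galois cover. We begin with the special case that can be phrased with polynomials. The full statement is Theorem~\ref{T:main}.

\subsection{Hilbert's irreducibility theorem}

Throughout, $k$ is a number field of degree $d$ and $n$ is a positive integer. Write $T=(T_1,\dots,T_n)$. Consider a monic irreducible polynomial $P(x,T)\in k(T)[x]$, with splitting field $L$ and Galois group $G$. Let $\Omega$ consist of those $u\in k^n$ for which $P(x,u)$ is undefined or inseparable. For every other $u$, the Galois group $G_u$ of $P(x,u)$ over $k$ is a subgroup of $G$, well defined up to conjugacy.

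Hilbert's theorem says that $G_u$ is usually all of $G$. Let $\norm{u}$ be the largest absolute value of a conjugate of a coordinate of $u$. There are about $B^{dn}$ points $u\in\OO_k^n$ with $\norm{u}\le B$, and Cohen \cite{Coh} and Serre \cite[\S13]{Ser} showed with the large sieve that only $O(B^{d(n-1/2)}\log B)$ of them have $G_u\neq G$. One can do better when $G_u$ is confined to a small subset of $G$.

\begin{thm}\label{T:poly}
Suppose that $k$ is algebraically closed in $L$. If $C\subseteq G$ is a union of conjugacy classes, then for $B\ge1$,
\begin{align*}
|\{u\in\OO_k^n-\Omega:\norm{u}\le B,\ G_u\subseteq C\}|&\ll_{k,P}B^{d(n-1+|C|/|G|)},\\
|\{u\in k^n-\Omega:H(u)\le B,\ G_u\subseteq C\}|&\ll_{k,P}B^{d(n+|C|/|G|)},
\end{align*}
where $H$ is the absolute multiplicative height on $\PP^n(k)\supseteq k^n$.
\end{thm}

With an extra factor of $\log B$, this is \cite[Theorem~1.4]{Z}.

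\subsection{Earlier work}

For a single subgroup $M$ of $G$ and $k=\QQ$, Castillo and Dietmann \cite{CD} bound the number of integral $u$ with $G_u=M$ by $O(B^{n-1+1/[G:M]+\varepsilon})$. Paredes and Sasyk \cite{PS} obtain the corresponding bound without $\varepsilon$ over number fields when $n=1$. These results use the determinant method and have a better exponent when $M$ is not normal. However, their constants depend on the polynomial, so they do not give the uniform theorem \cite[Theorem~2.1]{Z}. Zywina's later uniform bounds \cite{Z2} come from the large sieve and have the exponent of Cohen and Serre. The only earlier proof of the uniform theorem known to us is the one in \cite[\S\S3--6]{Z}.

We keep the outline of that proof. Affine space is cut into parallel lines, Gallagher's larger sieve \cite{Gal} is applied on each line, and rational points are lifted to the affine cone. As in \cite{Z}, we quote Grothendieck's specialization theorem. There are three simplifications.

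\begin{enumerate}
\item \emph{Counting residue classes.} In \cite{Z} the cover is spread out over a ring of $S$-integers. A Chebotarev theorem is then derived from character theory, the Grothendieck--Lefschetz trace formula, Deligne's theorem and the Euler characteristic formula for $\ell$-adic sheaves. We instead let one lift of Frobenius act in characteristic zero and count fixed points with Weil's bound for curves. No characters or cohomology appear. The set $S$ and the field of constants of the cover drop out of the proof, and hence out of the theorem.
\item \emph{Choosing lines.} In \cite{Z} the degenerate lines and primes are controlled by a subscheme of the Grassmannian over $\OO_k$, using Bertini's theorem, a lifting of lines to characteristic zero and heights on the Grassmannian. Here the discriminant of one monic polynomial does all of this.
\item \emph{Sieving.} We sieve a set $\calA$ by the primes of norm at most $|\calA|$, which leaves no parameter to optimize.
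\end{enumerate}

The individual devices are classical. Twisting Frobenius by an element of the Galois group is the field crossing argument behind Chebotarev's theorem; see \cite{Bom} and \cite[Chapter~6]{FJ}. D\`ebes and Ghazi \cite{DG} combine twisting, good reduction and point counting to construct specializations with prescribed local behavior, and their argument is the closest to our Proposition~\ref{P:local}. Twisted varieties also appear in the sieve of \cite{BSW}. Lemma~\ref{L:lines} is the easy half of the Zariski--van Kampen theorem \cite{vK}. The cutoff at $|\calA|$ is used by Helfgott and Venkatesh \cite{HV}; see \cite{Bha} for their sieve over number fields.

\subsection{Overview}

The uniform theorem is stated in \S\ref{S:main}. The sieve is in \S\ref{S:sieve} and the count of residue classes is in \S\ref{S:local}. We put the two together in \S\ref{S:proof}. No result of \cite{Z} is used.

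\subsection*{Notation}

The letter $\p$ denotes a non-zero prime ideal of the ring of integers $\OO_k$, and $N(\p)=|\OO_k/\p|$. We write $f\ll g$ or $f=O(g)$ if $|f|$ is at most a constant times $g$; subscripts list what the constant may depend on. Dependence on $U$ includes dependence on $k$ and on the embedding of $U$ in $\PP^n_k$.

\section{Main version}\label{S:main}

\subsection{Reinterpretation}

Fix a non-empty open $U\subseteq\PP^n_k$ and a continuous surjection $\rho\colon\pi_1(U)\to G$ onto a finite group. Put $G^g=\rho(\pi_1(U_\kbar))$, a normal subgroup of $G$. A point $u\in U(k)$ induces a homomorphism $\Gal(\kbar/k)\to\pi_1(U)\to G$, and we call its image $G_u$.

We will work with the connected Galois \'etale cover $X\to U$ attached to $\rho$, on which $G$ acts from the right. Let $\Lambda\supseteq\kbar$ be an algebraically closed field. The group $G$ permutes the connected components of $X_\Lambda$ transitively, and each has stabilizer $G^g$. Suppose that $y\in X(\Lambda)$ lies over $u\in U(k)$. For each $\sigma\in\Aut(\Lambda/k)$ there is a unique $g\in G$ with $\sigma(y)=yg$, and these elements $g$ form a conjugate of $G_u$. So for a union $C$ of conjugacy classes,
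\begin{equation}\label{E:meaning}
G_u\subseteq C\quad\Longrightarrow\quad\sigma(y)\in yC\ \text{ for all $\sigma\in\Aut(\Lambda/k)$ and all $y$ over $u$.}
\end{equation}

\subsection{The uniform theorem}

\begin{thm}\label{T:main}
Let $C\subseteq G$ be a non-empty union of conjugacy classes, and put
\[
\delta=\max_{g\in G}\frac{|C\cap gG^g|}{|G^g|}.
\]
The following hold for all $B\ge1$, with constants independent of $G$, $\rho$ and $C$.
\begin{enumerate}
\item[(i)] If $U\subseteq\AA^n_k$, then
\[
|\{u\in U(k)\cap\OO_k^n:\norm{u}\le B,\ G_u\subseteq C\}|\ll_U|G^g|^2B^{d(n-1+\delta)}.
\]
\item[(ii)] For any $U$,
\[
|\{u\in U(k):H(u)\le B,\ G_u\subseteq C\}|\ll_U|G^g|^2B^{d(n+\delta)}.
\]
\end{enumerate}
\end{thm}

Let us check that this contains \cite[Theorem~2.1]{Z}. Let $\varphi\colon G\to G/G^g$ be the quotient map. In \cite{Z}, $\delta$ is the maximum of $|C\cap\varphi^{-1}(\kappa)|/(|\kappa||G^g|)$ over the conjugacy classes $\kappa$ of $G/G^g$. The $|\kappa|$ cosets in $\varphi^{-1}(\kappa)$ are conjugate, so they meet $C$ in sets of equal size, and the two definitions agree. The bounds of \cite{Z} are those above multiplied by
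\[
\exp\bigg(\sum_{\p\in S,\ \deg(\p)=1,\ N(\p)\ge|G^g|^2}\frac{\log N(\p)}{N(\p)}\bigg)\log B,
\]
where $S$ is a finite set of primes outside which the cover spreads out. This factor is at least $\log B$.

Theorem~\ref{T:poly} is the case where $U\subseteq\AA^n_k$ is the locus on which $P$ is defined and separable, and $X$ is the normalization of $U$ in $L$. There $G^g=G$, so $\delta=|C|/|G|$.

\begin{example}
Suppose that $k$ contains the $m$-th roots of unity. Take the cover $y^m=x_1$ of $\{x_1\ne0\}\subseteq\AA^n_k$ and $C=\{1\}$, so $\delta=1/m$. Part (i) counts the points whose first coordinate is a non-zero $m$-th power, and there are $\gg_{k,m,n}B^{d(n-1+1/m)}$ of them. The dependence on $B$ in (i) is therefore best possible in general.
\end{example}

\section{The larger sieve}\label{S:sieve}

We measure the cost of omitting the primes that divide a non-zero $\Delta\in\OO_k$ by
\[
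w(\Delta)=\prod_{\p\mid\Delta}N(\p)^{1/N(\p)}.
\]

\begin{prop}\label{P:sieve}
Fix real numbers $B\ge1$ and $0<\delta\le1$, an integer $D\ge1$ and a non-zero $\Delta\in\OO_k$. Let $\calA$ be a set of elements $a\in\OO_k$ with $\norm{a}\le B$. Suppose that $\calA$ meets at most $\delta(N(\p)+DN(\p)^{1/2})$ residue classes modulo each $\p\nmid D\Delta$. Then
\[
|\calA|\ll_kD^2\,w(\Delta)\,B^{d\delta}.
\]
\end{prop}

\subsection{Analytic bounds}

For $x\ge1$ we have
\begin{equation}\label{E:mertens}
\sum_{N(\p)\le x}\log N(\p)\ll_kx,\qquad
\sum_{N(\p)\le x}\frac{\log N(\p)}{N(\p)}=\log x+O_k(1),\qquad
\sum_{N(\p)>x}\frac{\log N(\p)}{N(\p)^{3/2}}\ll_kx^{-1/2}.
\end{equation}
The first two are the estimates of Chebyshev and Mertens for $k$ (see \cite{Ros}). The third follows from the first by summing over dyadic ranges. Also, every non-zero $a\in\OO_k$ satisfies
\begin{equation}\label{E:norm}
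\sum_{\p\mid a}\log N(\p)\le\log|N_{k/\QQ}(a)|\le d\log\norm{a}.
\end{equation}

The function $w$ is bounded on average along the values of a polynomial.

\begin{lemma}\label{L:mean}
Let $s\ge0$ and let $\Delta\in\OO_k[x_1,\dots,x_s]$ be non-zero. For $B\ge1$,
\[
\sum_{b\in\OO_k^s,\ \norm{b}\le B,\ \Delta(b)\ne0}w(\Delta(b))\ll_{k,s,\Delta}B^{ds}.
\]
\end{lemma}

\begin{proof}
We may assume that $z:=\frac12\log B\ge1$. By \eqref{E:norm}, the primes of norm greater than $z$ contribute at most $z^{-1}d\log\norm{\Delta(b)}\ll1$ to $\log w(\Delta(b))$, so we may discard them.

What remains of $w(\Delta(b))$ depends only on $b$ modulo $Q$, the product of the rational primes up to $z$. Since $Q\le4^z\le B$, each of the $Q^{ds}$ classes modulo $Q$ contains $O((B/Q)^{ds})$ of our vectors $b$. By the Chinese remainder theorem, the sum is
\[
\ll B^{ds}\prod_{N(\p)\le z}\Big(1+\omega_\p\big(N(\p)^{1/N(\p)}-1\big)\Big),
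\]
where $\omega_\p\ll1/N(\p)$ is the proportion of $(\OO_k/\p)^s$ on which $\Delta$ vanishes. Each factor is $1+O(N(\p)^{-2}\log N(\p))$, so the product is bounded.
\end{proof}

\subsection{Proof of Proposition~\ref{P:sieve}}

Put $M=|\calA|$ and $\nu_\p=\delta(N(\p)+DN(\p)^{1/2})$. We may assume that $M>D^2$. Let $J$ be the set of $\p\nmid D\Delta$ with $D^2<N(\p)\le M$.

For $\p\in J$, the Cauchy--Schwarz inequality gives at least $M^2/\nu_\p-M$ ordered pairs of distinct elements of $\calA$ that are congruent modulo $\p$. Applying \eqref{E:norm} to the difference of each pair, we get
\[
\sum_{\p\in J}\Big(\frac{M^2}{\nu_\p}-M\Big)\log N(\p)\le M^2d\log(2B).
\]
Multiply by $\delta/M^2$ and use the first estimate of \eqref{E:mertens}. This yields
\[
\sum_{\p\in J}\frac{\log N(\p)}{N(\p)+DN(\p)^{1/2}}\le d\delta\log B+O_k(1).
\]
By the other two estimates, the left side is at least
\[
\sum_{\p\in J}\frac{\log N(\p)}{N(\p)}-D\sum_{N(\p)>D^2}\frac{\log N(\p)}{N(\p)^{3/2}}\ \ge\ \log\frac{M}{D^2}-\log w(\Delta)-O_k(1).
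\]
Here the omitted primes dividing $D$ cost at most $D^{-2}d\log D\le d$, by \eqref{E:norm}. Comparing the last two displays proves the proposition.\qed

\section{Counting residue classes}\label{S:local}

\subsection{Curves over finite fields}

We quote two standard theorems about curves.

\begin{thm}[Weil \cite{Wei}]\label{T:weil}
A smooth projective geometrically connected curve of genus $\gamma$ over $\FF_q$ has at most $q+1+2\gamma q^{1/2}$ rational points.
\end{thm}

\begin{thm}[Grothendieck]\label{T:groth}
Let $W$ be a complete discrete valuation ring of characteristic $0$ whose residue field is algebraically closed of characteristic $p>0$. Let $\Lambda$ be an algebraic closure of its fraction field. Let $f\in W[t]$ be monic with unit discriminant, and put $\calV=\Spec W[t,1/f]$. Then every connected Galois \'etale cover of $\calV_\Lambda$ of degree prime to $p$ is the base change of a Galois \'etale cover of $\calV$ with connected special fiber.
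\end{thm}

This is the specialization theorem for the prime-to-$p$ fundamental group, applied to the complement in $\PP^1_W$ of the \'etale divisor $\{f=0\}\cup\{\infty\}$; see \cite[Expos\'e~XIII, \S2]{SGA1} or \cite{OV}.

We will use Weil's bound in the following form.

\begin{lemma}\label{L:twist}
Let $Z$ be a smooth connected affine curve over $\FFbar_q$ whose function field has genus $\gamma$. Let $\tau$ be an automorphism of its coordinate ring that acts on $\FFbar_q$ by $x\mapsto x^q$ and fixes a non-constant function $t$. Then $\tau$ fixes at most $q+1+2\gamma q^{1/2}$ closed points of $Z$.
\end{lemma}

\begin{proof}
Let $E$ be the function field of $Z$ and let $E_0$ be the fixed field of $\tau$. Since $E_0\supseteq\FF_q(t)$, the extension $E/E_0$ is algebraic. It is therefore Galois, with group topologically generated by $\tau$. Restriction to $\Gal(\FFbar_q/\FF_q)=\widehat\ZZ$ sends $\tau$ to $1$, and so is an isomorphism. Hence $E=E_0\otimes_{\FF_q}\FFbar_q$. Thus $E_0$ is the function field of a model over $\FF_q$ of the smooth completion of $Z$. The points fixed by $\tau$ are rational points of this model, and Theorem~\ref{T:weil} applies.
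\end{proof}

\subsection{Restriction to lines}\label{SS:lines}

For the rest of \S\ref{S:local}, we write the coordinates of $\AA^n$ as $(x,t)$ with $x=(x_1,\dots,x_{n-1})$. We assume that $U\subseteq\AA^n_k$ has the form
\begin{equation}\label{E:monic}
U=\{F\ne0\},\qquad F=t^r+a_1(x)t^{r-1}+\dots+a_r(x)\in\OO_k[x,t],\qquad r\ge1.
\end{equation}
Let $\Delta\in\OO_k[x]$ be the discriminant of $F$ with respect to $t$. Fix $b\in\OO_k^{n-1}$ with $\Delta(b)\ne0$ and put $f(t)=F(b,t)$. The line $x=b$ meets $U$ in $V=\Spec k[t,1/f]$.

\begin{lemma}\label{L:lines}
A connected finite \'etale cover of $U_\kbar$ remains connected when restricted to $V_\kbar$.
\end{lemma}

\begin{proof}
Embed $\kbar$ in $\CC$. It is enough to show that $\pi_1(V(\CC))\to\pi_1(U(\CC))$ is surjective. The projection $\pi\colon U(\CC)\to\CC^{n-1}$ has the continuous section $s(x)=(x,1+\sum_i|a_i(x)|)$. Over $\{\Delta\ne0\}$ the $r$ roots of $F$ stay distinct, so $\pi$ is a fiber bundle there.

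Take a loop $\alpha$ in $U(\CC)$ based at $s(b)$. We can move it off $\{\Delta=0\}$, which has real codimension at least two. Put $\beta=s\circ\pi\circ\alpha$. By the homotopy sequence of the bundle, $\alpha\beta^{-1}$ is homotopic to a loop in the fiber $V(\CC)$. Finally, $\beta$ is null-homotopic in $U(\CC)$ because it lies in the contractible set $s(\CC^{n-1})$.
\end{proof}

\begin{prop}\label{P:local}
Let $C$ and $\delta$ be as in Theorem~\ref{T:main} and put $m=|G^g|$. Take $\p\nmid m\Delta(b)$ and put $q=N(\p)$. Then the set
\[
\calA_b=\{a\in\OO_k:f(a)\ne0,\ G_{(b,a)}\subseteq C\}
\]
meets at most $\delta(q+2rmq^{1/2})$ residue classes modulo $\p$.
\end{prop}

\begin{proof}
Let $W$ be the completed ring of integers of the maximal unramified extension of $k_\p$. Let $\Lambda\supseteq\kbar$ be an algebraic closure of its fraction field, and let $R$ be the integral closure of $W$ in $\Lambda$. Then $R$ is a henselian valuation ring with residue field $\FFbar_q$. Extend the Frobenius automorphism of $W$ in any way to $\sigma\in\Aut(\Lambda/k)$. It preserves $R$ and acts on $\FFbar_q$ by $x\mapsto x^q$.

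\smallskip
\emph{Twisting.} Let $Y$ be a connected component of $X\times_UV_\Lambda$. By Lemma~\ref{L:lines} its stabilizer is $G^g$, so $Y\to V_\Lambda$ is Galois of degree $m$. The elements $g\in G$ with $\sigma(Y)=Yg$ form a coset of $G^g$. Let $C'$ be the intersection of this coset with $C$, so that $|C'|\le\delta m$. For $g\in C'$, define a permutation of $Y(\Lambda)$ by
\[
\tau_g(y)=\sigma(y)g^{-1}.
\]
Since $X$ and the action of $G$ are defined over $k$, the rule $h\mapsto\sigma\circ h\circ\tau_g^{-1}$ is an automorphism of the coordinate ring $\Lambda[Y]$. We call it $\tau_g$ as well. It extends $\sigma$ and fixes $t$.

\smallskip
\emph{Reduction.} Apply Theorem~\ref{T:groth} and extend scalars to $R$. We find that $Y$ is the generic fiber of a Galois \'etale cover $\calY\to\Spec R[t,1/f]$ whose special fiber $Z$ is connected. An \'etale cover of a normal scheme is normal, so the coordinate ring of $\calY$ is the integral closure of $R[t,1/f]$ in $\Lambda[Y]$. Each $\tau_g$ therefore preserves this ring. It induces an automorphism of the coordinate ring of $Z$ to which Lemma~\ref{L:twist} applies.

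The curve $Z$ is a Galois cover of the line of degree $m$ with at most $r+1$ branch points, counting $\infty$. It is tame because $\p\nmid m$. By the Riemann--Hurwitz formula, its genus $\gamma$ satisfies $2\gamma\le(r-1)(m-1)$.

\smallskip
\emph{Counting.} Take $a\in\calA_b$ with $f(a)\not\equiv0\pmod\p$. The fiber of $\calY$ over $t=a$ is finite \'etale over $R$, so it consists of $m$ copies of $\Spec R$. Each of the $m$ points of $Z$ over $a\bmod\p$ is thus the reduction of a point $y\in Y(\Lambda)$ over $a$. By \eqref{E:meaning}, we have $\sigma(y)=yg$ for some $g\in C$. The components $\sigma(Y)$ and $Yg$ then have a point in common, so $g\in C'$. Now $\tau_g$ fixes $y$, and hence fixes its reduction.

Suppose that these elements $a$ fill $\nu$ residue classes. We have found $m\nu$ points of $Z$, each fixed by one of at most $\delta m$ maps $\tau_g$. Lemma~\ref{L:twist} gives
\[
\nu\le\delta\big(q+1+(r-1)(m-1)q^{1/2}\big)\le\delta\big(q+rmq^{1/2}\big).
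\]
There are at most $r$ further classes, those on which $f$ vanishes modulo $\p$. Since $C$ is non-empty we have $\delta m\ge1$, so $r\le\delta rmq^{1/2}$. The proposition follows.
\end{proof}

\begin{remark}
The cover $X$ is allowed to be ramified at $\p$, as $y^2=pt$ is at $p$. We reduce only a geometric component, and $\sigma$ acts on the reduction because integral closure is canonical. This is why no set of bad primes appears in Theorem~\ref{T:main}.
\end{remark}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\subsection{Proof of Theorem~\ref{T:main}(i)}

We first reduce to the situation \eqref{E:monic}, making choices that depend only on $U$. Choose $F\in\OO_k[x_1,\dots,x_n]$ of total degree $r\ge1$ that is squarefree over $k$ and vanishes on $\AA^n_k-U$. Choose integers $c_1,\dots,c_{n-1}$ such that the leading form of $F$ takes a non-zero value $\lambda$ at $(c_1,\dots,c_{n-1},1)$. In the coordinates
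\[
x_1-c_1x_n,\quad\dots,\quad x_{n-1}-c_{n-1}x_n,\quad t=\lambda x_n,
\]
the polynomial $\lambda^{r-1}F$ is monic of degree $r$ in $t$ and has coefficients in $\OO_k$. This change of coordinates keeps integral points integral and multiplies $\norm{u}$ by $O_U(1)$. So we may assume that $F$ has the shape given in \eqref{E:monic}. Its discriminant $\Delta$ is non-zero because $F$ is squarefree.

The hypersurface $F\Delta=0$ contains $O_U(B^{d(n-1)})$ integral points with $\norm{u}\le B$, and we may ignore them. We may also replace $U$ by $\{F\ne0\}$. This changes neither $G$ nor $G^g$, since a connected \'etale cover of a smooth variety is irreducible.

Now let $b\in\OO_k^{n-1}$ satisfy $\Delta(b)\ne0$. By Proposition~\ref{P:local}, we can apply Proposition~\ref{P:sieve} with $D=2r|G^g|$ to get
\[
|\{a\in\calA_b:\norm{a}\le B\}|\ll_U|G^g|^2\,w(\Delta(b))\,B^{d\delta}.
\]
Summing over $\norm{b}\le B$ with Lemma~\ref{L:mean} gives $O_U(|G^g|^2B^{d(n-1+\delta)})$.\qed

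\subsection{Proof of Theorem~\ref{T:main}(ii)}

We recall why every $u\in\PP^n(k)$ has integral coordinates of size $O_k(H(u))$; cf.~\cite[\S13.4]{Ser}. Write $u=[u_0:\dots:u_n]$ and let $\mathfrak a$ be the fractional ideal generated by the $u_i$. For each embedding $\iota\colon k\hookrightarrow\CC$, put $M_\iota=\max_i|\iota(u_i)|$. The definition of the height says that $\prod_\iota(H(u)/M_\iota)=N(\mathfrak a^{-1})$. So Minkowski's theorem gives a non-zero $\mu\in\mathfrak a^{-1}$ with $|\iota(\mu)|\le c_kH(u)/M_\iota$ for all $\iota$, where $c_k\ge1$ depends only on $k$. The point $u'=(\mu u_0,\dots,\mu u_n)$ lies in $\OO_k^{n+1}$ and satisfies $\norm{u'}\le c_kH(u)$.

Let $U'\subseteq\AA^{n+1}_k-\{0\}$ be the cone over $U$. The cover $X\times_UU'$ of $U'$ is a $\mathbb G_m$-bundle over $X$, so its components correspond to those of $X$, both over $k$ and over $\kbar$. It therefore has the same groups $G$ and $G^g$. Moreover, $G_{u'}$ is conjugate to $G_u$ for $u\in U(k)$. Since $u\mapsto u'$ is injective, part (ii) follows from part (i) applied to $U'$ with the bound $c_kB$.\qed

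\begin{thebibliography}{BSW26}

\bibitem[Bha26]{Bha} S.~Bhattacharjee, \emph{Larger sieve with height function and uniform bounds for integral points on curves over number fields}, arXiv:2607.24048.

\bibitem[Bom74]{Bom} E.~Bombieri, \emph{Counting points on curves over finite fields (d'apr\`es S.~A.~Stepanov)}, S\'eminaire Bourbaki, Exp.~430, Lecture Notes in Math. 383, Springer, 1974.

\bibitem[BSW26]{BSW} D.~Bonolis, T.~Santens and K.~Woo, \emph{Integral points on thin sets of type II: a Galois-group-dependent polynomial sieve}, arXiv:2612.18231.

\bibitem[CD16]{CD} A.~Castillo and R.~Dietmann, \emph{On Hilbert's irreducibility theorem}, arXiv:1602.00314.

\bibitem[Coh81]{Coh} S.~D.~Cohen, \emph{The distribution of Galois groups and Hilbert's irreducibility theorem}, Proc. London Math. Soc. (3) \textbf{43} (1981), 227--250.

\bibitem[DG12]{DG} P.~D\`ebes and N.~Ghazi, \emph{Galois covers and the Hilbert--Grunwald property}, Ann. Inst. Fourier \textbf{62} (2012), 989--1013.

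\bibitem[FJ08]{FJ} M.~Fried and M.~Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem[Gal71]{Gal} P.~X.~Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem[HV09]{HV} H.~A.~Helfgott and A.~Venkatesh, \emph{How small must ill-distributed sets be?}, in Analytic number theory, Cambridge Univ. Press, 2009, 224--234.

\bibitem[OV00]{OV} F.~Orgogozo and I.~Vidal, \emph{Le th\'eor\`eme de sp\'ecialisation du groupe fondamental}, in Courbes semi-stables et groupe fondamental en g\'eom\'etrie alg\'ebrique, Progr. Math. 187, Birkh\"auser, 2000, 169--184.

\bibitem[PS22]{PS} M.~Paredes and R.~Sasyk, \emph{Effective Hilbert's irreducibility theorem for global fields}, arXiv:2202.10420.

\bibitem[Ros99]{Ros} M.~Rosen, \emph{A generalization of Mertens' theorem}, J. Ramanujan Math. Soc. \textbf{14} (1999), 1--19.

\bibitem[Ser97]{Ser} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

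\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[vK33]{vK} E.~R.~van Kampen, \emph{On the fundamental group of an algebraic curve}, Amer. J. Math. \textbf{55} (1933), 255--260.

\bibitem[Wei48]{Wei} A.~Weil, \emph{Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent}, Hermann, 1948.

\bibitem[Zyw10]{Z} D.~Zywina, \emph{Hilbert's irreducibility theorem and the larger sieve}, arXiv:1011.6465.

\bibitem[Zyw19]{Z2} D.~Zywina, \emph{Families of abelian varieties and large Galois images}, arXiv:1910.14174.

\end{thebibliography}

\end{document}
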